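\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hor}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\epsilon}
\begin{document}

\centerline{\large\bf Exact Area Law and Condensation of Angular Momentum}
\centerline{\large\bf under Multi-parameter Rotating Black Hole Spacetime}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm \centerline{\bf Abstract}

We determine the leading entropy of a free scalar field outside a brick wall around a multi-parameter rotating black hole in any dimension $D\ge3$, without near-horizon or semiclassical approximations. An area law is proved for all temperatures and all angular velocities for which the partition function exists, and then at fixed angular momenta and fixed energy. Contrary to the generalized Stefan-Boltzmann law, the entropy and the angular momenta stay finite when the velocity-of-light surface reaches the wall. As a result there is a phase transition, beyond which the excess angular momentum is carried by a few individual quanta. For Kerr-AdS and Myers-Perry black holes with distinct rotation parameters, there is exactly one such quantum for each plane with an excess. Its cost in free energy is given by the first zero of the Airy function.

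\vskip 3mm
\noindent PACS number(s): 04.62.+v, 04.70.Dy, 05.30.Jp

\section{Introduction}

The brick wall model \cite{thooft} attributes to a black hole the thermal entropy of the fields outside a reflecting wall, placed at a small distance $\eps$ from the horizon. Kenmoku and Kobayashi \cite{KK} treated a general metric with $p$ rotation parameters in $D$ dimensions. For a scalar field at the Hawking temperature, rotating with the horizon, they found
\begin{equation}
S=\frac{\zeta(D)D\,\Gamma(D/2-1)}{2^D\pi^{3D/2-1}}\,\frac{A_H}{\eps^{D-2}} . \label{KK}
\end{equation}
Their derivation drops the frame-dragging term and keeps only the first heat kernel coefficient. This amounts to a local Stefan-Boltzmann law.

Subleading divergences have been obtained for co-rotating fields in four dimensions \cite{FF,JY}, and from higher WKB orders in static backgrounds \cite{SSS}. Lee and Kim \cite{LK} allowed the field an arbitrary angular velocity. They concluded from the WKB method that the entropy and the angular momentum diverge when the velocity-of-light surface reaches the boundary. More recent work uses the normal modes themselves. Rotating holes were treated with an approximate spectrum in \cite{KP}. The exact spectrum of non-rotating holes was summed numerically in \cite{GKP}, which found area scaling with a small coefficient. The rigorous Weyl law for stationary spacetimes \cite{SZ} concerns a fixed compact slice and does not cover a wall approaching a horizon. To our knowledge, the exact entropy has not been found as a function of the rotation of the field.

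In this paper we go beyond these results in the following respects.
\begin{itemize}
\item[(i)] We prove an exact area law on the whole domain of the grand canonical ensemble, including its boundary (Theorem 1). The divergence at the velocity of light turns out to be an artifact of the approximation.
\item[(ii)] We prove the area law for states with prescribed values of all $p$ angular momenta, both canonically and microcanonically (Theorem 2).
\item[(iii)] We show that there is a condensed phase, which the Stefan-Boltzmann law misses, and we identify the quanta that form the condensate (Theorem 3).
\end{itemize}

Several ingredients are known. Macdonald functions describe the Rindler modes \cite{SU}, and Airy functions describe whispering gallery modes \cite{BB}. The role of the Bessel zeros for a rotating gas in a flat cylinder is explained in \cite{DO}. Condensation into one large summand is the usual behaviour of stretched exponential weights \cite{Nagaev,AGL}, and our probabilistic argument follows that idea. Excess angular momentum is carried by a separate component also in grey galaxies \cite{grey} and in the rotor model of \cite{ZL}.

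Section 2 derives the three theorems. Section 3 applies them to Kerr-AdS black holes. Section 4 compares them with the Stefan-Boltzmann law, and section 5 is a summary. The lemmas are proved in the appendices.

\section{Statistical Mechanics for Scalar Field at Arbitrary Rotation}

\subsection{Modes and allowed angular velocities}

Put $n=D-2\ge1$. In coordinates rotating with the horizon, the metric on $\mathbb R\times\Sigma$ is
\begin{equation}
ds^2=-N^2dt^2+h_{ik}(dy^i-B^idt)(dy^k-B^kdt),
\end{equation}
and $\eta=\partial_t$ generates the horizon. We scale $t$ so that the surface gravity is $1$. The Hawking temperature is then $1/2\pi$.

\begin{itemize}
\item[$\Diamond$] Metric Condition 1:\\
$\Sigma$ is compact and connected. Its boundary consists of a connected horizon section $\Hor$ and a non-empty outer mirror. A torus $T^p$, $p\ge1$, with generators $\xi_a=\partial_{\varphi_a}$ of period $2\pi$, acts on $\Sigma$ and is effective on $\Hor$. The shift is $B=B^a\xi_a$. The data $N,h,B^a$ are invariant and smooth up to the boundary.
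\item[$\Diamond$] Metric Condition 2:\\
In an equivariant collar $[0,\rho_0]\times\Hor$,
\[
h=f^2d\rho^2+\gamma_\rho,\quad f=1+O(\rho),\quad N=\rho\,(1+O(\rho)),\quad B^a=O(\rho^2).
\]
\item[$\Diamond$] Metric Condition 3:\\
$\eta$ is timelike, that is $|B|<N$, on $\Sigma\setminus\Hor$.
\end{itemize}
In the notation of \cite{KK}, $N^2=-1/g^{tt}$ and $B^a=\Omega_a-\Omega_{Ha}$, and $\rho$ can be taken to be the invariant radius used there. Condition 3 is the mirror prescription of \cite{FT}. It holds whenever the mirror is close enough to the horizon. We write $\gamma=\gamma_0$, and $dA$ for its area element.

The real scalar field has mass $m_0\ge0$. It vanishes on the mirror and on the wall $\rho=\eps$, which bound a region $\Sigma_\eps$. Its modes are $e^{-i\omega_it}u_i$, with $\omega_i>0$ and $-i\xi_au_i=m_{ia}u_i$. The functions with a given $m\in\mathbb Z^p$ form the {\it sector} $m$. A state with occupation numbers $n_i$ has co-rotating energy $H=\sum n_i\omega_i$ and angular momenta $\hat J=\sum n_im_i$.

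We give the field the angular velocities $\Omega_H+\eps v$, with $v\in\mathbb R^p$, and define
\begin{equation}
Z(\beta,v)={\rm Tr}\,e^{-\beta(H-\eps v\cdot\hat J)},\qquad
j_i=\eps m_i,\qquad x_i=\omega_i-v\cdot j_i,\qquad \Lambda=\eps^{-n}.
\end{equation}
Thus $x_i$ is the frequency in the frame of the heat bath. Let $\xi_v=v^a\xi_a$, $X=\eps\xi_v-B$ and $\Delta=N-|X|$. The Killing vector $\eta+\eps\xi_v$ is causal where $\Delta\ge0$. We introduce the convex sets
\begin{equation}
\K_\eps=\{v:\ \Delta\ge0\ \mbox{on}\ \Sigma_\eps\},\qquad
\K=\{v:\ |\xi_v|_\gamma\le1\ \mbox{on}\ \Hor\}.
\end{equation}
A solution of frequency $x$ with respect to this Killing vector is a null vector of the form
\begin{equation}
q^v_x[u]=\int_{\Sigma_\eps}\Big\{N\big(|\nabla u|^2+m_0^2|u|^2\big)-N^{-1}|xu-iXu|^2\Big\}dV,\qquad u\in H^1_0(\Sigma_\eps).
\end{equation}
In the sector $m$ we have $-iXu=(X\cdot m)u$, where $X\cdot m=X^am_a$. The {\it index} of a form is its number of negative eigenvalues.

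Below, $\eps$ is small. The positive constants $c,C$ do not depend on $\eps$, $v$ or the mode, but may depend on $\beta$.

\begin{lemma}
{\rm(a)} $(1-C\eps)\K\subset\K_\eps\subset(1+C\eps)\K$, and $v\in\K_\eps$ as soon as $\Delta\ge0$ on the wall. For $v\in\K_\eps$ we have $\Delta\ge(1-C\rho)(\rho-\eps)$ in the collar and $\Delta\ge c$ outside it.

{\rm(b)} If $v\in\K_\eps$, then all $x_i>0$. In each sector, the number of modes with $x_i<x$ equals the index of $q^v_x$, for every $x>0$.

{\rm(c)} If $v\notin\K_\eps$, then some $x_i<0$.
\end{lemma}

The next bounds hold even when the Killing vector becomes null on the wall.

\begin{lemma}
For $v\in\K_\eps$,
\begin{equation}
|j_i|\le C(x_i+x_i^3),\qquad \#\{i:x_i<x\}\le C\Lambda\,(x+x^{3n}). \label{bounds}
\end{equation}
\end{lemma}

These lemmas are proved in appendices A and B. Since $\K_\eps$ contains a fixed ball, Lemma 1(b) also gives $|j_i|\le C\omega_i$.

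\subsection{Exact area law}

For $k>0$, let $\nu_1(k)<\nu_2(k)<\cdots$ be the positive solutions of $K_{i\nu}(k)=0$. Their squares are the Dirichlet eigenvalues of $-\partial_z^2+k^2e^{2z}$ on $z>0$. Each $\nu_l$ is continuous and strictly increasing, and $\nu_l(k)>k$.

\begin{lemma}
For every continuous function $G$ of compact support,
\begin{equation}
\lim_{\eps\to0}\frac1\Lambda\sum_iG(\omega_i,j_i)=\sum_{l\ge1}\int_{T^*\Hor}\frac{dy\,dk}{(2\pi)^n}\,G\big(\nu_l(|k|),k(\xi_1),\dots,k(\xi_p)\big).
\end{equation}
\end{lemma}

The proof is in appendix C. For $v\in\K$, define the horizon integrals
\begin{align}
\Pi(\beta,v)&=-\int_\Hor dA\sum_{l\ge1}\int_{\mathbb R^n}\frac{d^nk}{(2\pi)^n}\ln\Big(1-e^{-\beta(\nu_l(|k|)-|\xi_v|k_1)}\Big), \label{Pi}\\
\sigma(\beta,v)&=\Pi-\beta\,\partial_\beta\Pi .
\end{align}
The integrand depends on the geometry only through $|\xi_v|$, the local speed of the heat bath relative to the wall.

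\begin{theorem}
$Z(\beta,v)$ is finite if and only if $v\in\K_\eps$. The function $\Pi$ is finite and continuously differentiable on $(0,\infty)\times\K$, including the boundary of $\K$. If $v_\eps\in\K_\eps$ and $v_\eps\to v$, then in the ensemble $(\beta,v_\eps)$
\begin{equation}
\eps^{D-2}\ln Z\to\Pi(\beta,v),\qquad \eps^{D-2}S\to\sigma(\beta,v),\qquad \eps^{D-1}\langle\hat J\rangle\to\beta^{-1}\nabla_v\Pi .
\end{equation}
\end{theorem}

\begin{proof}
The first statement follows from Lemmas 1 and 2. The quantities $\ln Z$, $S$ and $\eps\langle\hat J\rangle$ are mode sums built from
\[
-\ln(1-e^{-\beta x_i}),\qquad \frac{x_i}{e^{\beta x_i}-1},\qquad \frac{j_i}{e^{\beta x_i}-1}.
\]
By (\ref{bounds}), the modes with $x_i<\delta$ or $x_i>1/\delta$ contribute $O(\Lambda\delta\ln(1/\delta))$, uniformly in $\eps$. The other modes have $(\omega_i,j_i)$ in a fixed compact set, where Lemma 3 applies.

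Every $v\in\K$ is a limit of points of $\K_\eps$, so the limit measure of Lemma 3 inherits the bounds (\ref{bounds}). We may therefore let $\delta\to0$. The same bounds dominate the first derivatives of the integrand of $\Pi$ by $Ce^{-c\nu_l^{1/3}}$, uniformly on $\K$. This gives the differentiability.
\end{proof}

\subsection{Area law at fixed angular momenta}

Choose $J=J_\eps\in\mathbb Z^p$ with $\eps^{D-1}J\to j$. Let $Z_J(\beta)$ be the trace of $e^{-\beta H}$ over the states with $\hat J=J$, and let $S_J$ be the corresponding entropy. Let $W_J(E)$ be the number of such states with $H\le E$. Put
\begin{equation}
\psi(\beta)=\min_{v\in\K}\,[\Pi(\beta,v)-\beta v\cdot j],\qquad e_0=\max_{v\in\K}v\cdot j .
\end{equation}
The function $\Pi$ is strictly convex in $v$, because the $\xi_a$ are independent on an open subset of $\Hor$. So there is a unique minimizer $v_*$.

\begin{theorem}
For every $\beta>0$ and $j\in\mathbb R^p$,
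\begin{equation}
\eps^{D-2}\ln Z_J\to\psi(\beta),\qquad \eps^{D-2}S_J\to\sigma(\beta,v_*).
\end{equation}
For $e>e_0$,
\begin{equation}
\eps^{D-2}\ln W_J(e\Lambda)\to\min_{\beta>0}\,[\beta e+\psi(\beta)].
\end{equation}
For $e<e_0$ there are no such states when $\eps$ is small.
\end{theorem}

The usual equivalence of ensembles does not prove this, because $\nabla_v\Pi$ is bounded and most values of $j$ are not thermal averages. We need the modes that carry large angular momentum at the least cost. Let $-z_1=-2.338\ldots$ be the first zero of the Airy function, and put
\begin{equation}
\alpha=2^{-1/3}z_1=1.855\ldots
\end{equation}
For $v\in\K_\eps$, a point of the wall with $|X|=N$ has the {\it contact vector} $g_a=h(X,\xi_a)/N$. It satisfies $v\cdot g=1+O(\eps)$. For $v\in\K$, the limiting contact vectors form the set
\[
\mathcal G(v)=\{(\gamma(\xi_v,\xi_a)(y))_{a}:\ y\in\Hor,\ |\xi_v(y)|=1\}.
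\]

\begin{lemma}
{\rm(a)} Let $\eps\to0$ and $v_\eps\to v$ with $v_\eps\in\K_\eps$. For any sequence of modes with $\omega_i\to\infty$, we have $\liminf x_i/\omega_i^{1/3}\ge\alpha$. If also $x_i/\omega_i\to0$, then the distance from $j_i/\omega_i$ to $\mathcal G(v)$ tends to $0$.

{\rm(b)} For each $\delta>0$ there is $C_\delta$ with the following property. If $\eps<1/C_\delta$, $T\ge C_\delta$ and $g$ is a contact vector of $v\in\K_\eps$, then some mode has
\[
x_i\le(\alpha+\delta)T^{1/3},\qquad |j_i-Tg|\le C_\delta(\eps T)^{1/2}.
\]
\end{lemma}

Write $Y=\eps\hat J$. Let $\PP$ and $\EE$ denote probability and expectation in the grand canonical ensemble. The $n_i$ are then independent geometric variables with ratios $e^{-\beta x_i}$.

\begin{lemma}
If $v\in\K_\eps$, $Y_1\in\eps\mathbb Z^p$ and $|Y_1-\EE Y|\le\Lambda^{1/2}$, then $\PP(Y=Y_1)\ge c\,\eps^p\Lambda^{-p/2}$.
\end{lemma}

These lemmas are proved in appendices D and E.

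\begin{proof}[Proof of Theorem 2]
Put $Y_0=\eps J$ and
\begin{equation}
\Psi_\eps=\min_{v\in\K_\eps}\,[\ln Z(\beta,v)-\beta v\cdot Y_0].
\end{equation}
Take $\PP$ at the minimizer $v_\eps$. Then
\begin{equation}
\ln Z_J=\Psi_\eps+\ln\PP(Y=Y_0). \label{ident}
\end{equation}
By Theorem 1, $v_\eps\to v_*$ and $\Psi_\eps/\Lambda\to\psi(\beta)$.

Since $\nabla_v\ln Z=\beta\,\EE Y$, the vector $M=Y_0-\EE Y=O(\Lambda)$ lies in the normal cone of $\K_\eps$ at $v_\eps$. The set $\K_\eps$ is defined by the convex constraints $|X|\le N$ on the wall, and $v=0$ satisfies them strictly. The gradients of the active constraints are $\eps$ times the contact vectors, so these vectors generate the cone. By Carath\'eodory's theorem,
\begin{equation}
M=\sum_{r}T_rg_r,\qquad T_r\ge0,\qquad \sum_rT_r=(1+O(\eps))\,v_\eps\cdot M, \label{cone}
\end{equation}
with at most $p$ contact vectors $g_r$.

For each $T_r\ge C_\delta$, choose a mode $i_r$ by Lemma 4(b). Then $Y_1=Y_0-\sum j_{i_r}$ lies within $o(\Lambda^{1/2})$ of $\EE Y$. Adding one quantum to each mode $i_r$ maps the states with $Y=Y_1$ injectively to states with $Y=Y_0$. It multiplies their probabilities by $\exp(-\beta\sum x_{i_r})$. Lemma 5 and the limit $\delta\to0$ give
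\begin{equation}
\ln\PP(Y=Y_0)\ge-\beta\alpha\sum_rT_r^{1/3}-o(\Lambda^{1/3}). \label{lower}
\end{equation}
With (\ref{ident}), this proves $\Lambda^{-1}\ln Z_J\to\psi$.

The minimizer $v_*$ is unique, so $\psi$ is differentiable and $\psi'=\partial_\beta\Pi(\beta,v_*)-v_*\cdot j$. The functions $\Lambda^{-1}\ln Z_J$ are convex in $\beta$, so their derivatives converge as well. Hence $S_J/\Lambda\to\psi-\beta\psi'=\sigma(\beta,v_*)$. The exponential Chebyshev inequality shows that $H/\Lambda\to-\psi'(\beta)$ in probability at fixed $J$.

We have $\psi\to\infty$ as $\beta\to0$, and $\psi/\beta\to-e_0$ as $\beta\to\infty$. So $-\psi'$ takes every value above $e_0$. Given $e>e_0$, choose $\beta$ with $e'=-\psi'(\beta)<e$. For small $\delta>0$, at least half of $Z_J$ comes from states with $|H/\Lambda-e'|<\delta$. Thus $W_J(e\Lambda)\ge\frac12Z_Je^{\beta(e'-\delta)\Lambda}$. Letting $\delta\to0$ and $e'\uparrow e$ gives the lower bound, since the claimed limit is concave, hence continuous, in $e$. The upper bound is $W_J(e\Lambda)\le e^{\beta e\Lambda}Z_J(\beta)$.

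Finally, $H\ge v\cdot Y_0$ for all $v\in\K_\eps$, which excludes $e<e_0$.
\end{proof}

As $\Pi$ is even in $v$, the value $j=0$ gives $v_*=0$. So every $J=o(\eps^{1-D})$ has the entropy of the co-rotating ensemble, which therefore need not be postulated.

\subsection{Condensation of angular momentum}

Define the thermal part of $j$ and the excess energy by
\begin{equation}
\bar j=\beta^{-1}\nabla_v\Pi(\beta,v_*),\qquad \tau=v_*\cdot(j-\bar j).
\end{equation}
The excess $j-\bar j$ lies in the normal cone of $\K$ at $v_*$, which is generated by $\mathcal G(v_*)$. We have $\tau>0$ exactly when $j$ is outside the compact set $\beta^{-1}\nabla_v\Pi(\beta,\K)$. We call this the condensed phase.

Call $v_*\in\partial\K$ {\it regular} if $p=1$, or if both of the following hold.
\begin{itemize}
\item $|\xi_{v_*}|$ attains its maximum on finitely many torus orbits, with non-degenerate transverse Hessians.
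\item The vectors $g^{(b)}\in\mathcal G(v_*)$ of these orbits are linearly independent.
\end{itemize}
For $p=1$ the only vector is $g^{(1)}=1/v_*$. In the regular case, $j-\bar j=\sum_b\tau_bg^{(b)}$ with unique $\tau_b\ge0$.

\begin{theorem}
Let $\tau>0$, and consider the canonical ensemble at fixed $J$.

{\rm(a)} For each $\delta>0$, with probability tending to $1$, a bounded number of quanta carry the angular momentum $\eps^{1-D}(j-\bar j)$ up to an error $\delta\eps^{1-D}$. One of them has energy at least $(\tau/p-\delta)\Lambda$. Moreover,
\begin{equation}
\beta\alpha\tau^{1/3}-o(1)\le\Lambda^{-1/3}(\Psi_\eps-\ln Z_J)\le\beta\alpha p^{2/3}\tau^{1/3}+o(1).
\end{equation}

{\rm(b)} If $v_*$ is regular, then
\begin{equation}
\ln Z_J=\Psi_\eps-\Big(\beta\alpha\sum_b\tau_b^{1/3}+o(1)\Big)\Lambda^{1/3}.
\end{equation}
For each $b$ with $\tau_b>0$ there is exactly one quantum with $\eps^{D-1}m\to\tau_bg^{(b)}$, and the largest energy among the remaining quanta is $o(\Lambda)$. Both limits hold in probability.
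\end{theorem}

\begin{proof}
The ensemble is $\PP$ conditioned on $Y=Y_0$, and $M/\Lambda\to j-\bar j$. Put $\Gamma=p^{2/3}\tau^{1/3}$ in case (a) and $\Gamma=\sum\tau_b^{1/3}$ in case (b).

{\it Step 1: the lower bound.} We claim that
\begin{equation}
\ln\PP(Y=Y_0)\ge-(\beta\alpha\Gamma+o(1))\Lambda^{1/3}. \label{lower2}
\end{equation}
In case (a), and for $p=1$, this follows from (\ref{cone}), (\ref{lower}) and concavity.

In the other regular cases, $-\Delta/\eps$ on the wall tends to $|\xi_{v_*}|-1$ uniformly, and in $C^2$ near the maximal orbits. It is therefore strictly concave on a small slice normal to each of them. So there is at most one contact orbit near each maximal orbit, and none elsewhere. The corresponding contact vectors tend to the independent vectors $g^{(b)}$. Hence their coefficients in (\ref{cone}), divided by $\Lambda$, tend to $\tau_b$, and (\ref{lower}) gives the claim.

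{\it Step 2: ordinary quanta.} Fix $\vartheta>0$ and call a mode {\it giant} if $\omega_i>\vartheta\Lambda$. Write $Y=Y'+Y''$, where $Y''$ comes from the giant modes. By (\ref{bounds}), giant modes have $x_i\ge c(\vartheta\Lambda)^{1/3}$, and $\EE Y''\to0$.

The other modes have $|j_i|\le C\vartheta\Lambda$. Take $\theta\in\mathbb R^p$ with $|\theta|=c(\vartheta\Lambda)^{-2/3}$ and $c$ small. Then (\ref{bounds}) gives $|\theta\cdot j_i|\le\beta x_i/2$ for these modes, and
\[
\ln\EE\,e^{\theta\cdot(Y'-\EE Y')}\le C\Lambda|\theta|^2\to0 .
\]
Applying Chebyshev's inequality along the coordinate axes gives
\begin{equation}
\PP(|Y'-\EE Y|>\delta\Lambda)\le C\exp(-c\,\delta\vartheta^{-2/3}\Lambda^{1/3}). \label{ord}
\end{equation}
Given $\delta$, choose $\vartheta\le\delta$ so small that this is negligible compared with (\ref{lower2}).

{\it Step 3: giant quanta.} Let $Q=\sum_{\rm giant}n_ix_i$. For $\beta'<\beta$, (\ref{bounds}) gives
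\[
\EE\,e^{\beta'Q}=\prod_{\rm giant}\frac{1-e^{-\beta x_i}}{1-e^{-(\beta-\beta')x_i}}\to1 .
\]
Hence, for fixed $s>0$,
\begin{equation}
\PP(Q\ge s\Lambda^{1/3})\le\exp\big(-(\beta s-o(1))\Lambda^{1/3}\big). \label{Q}
\end{equation}
Compare (\ref{ord}) and (\ref{Q}) with (\ref{lower2}). Conditionally on $Y=Y_0$, with probability tending to $1$,
\begin{equation}
|Y''-M|\le\delta\Lambda,\qquad Q\le(\alpha\Gamma+\delta)\Lambda^{1/3}. \label{good}
\end{equation}
On this event, list the giant quanta with multiplicity and call their energies $s_r\Lambda$. From $\omega_i=x_i+v_\eps\cdot j_i$ and Lemma 4(a),
\begin{equation}
\sum_rs_r=\tau+O(\delta),\qquad (\alpha-o(1))\sum_rs_r^{1/3}\le\frac{Q}{\Lambda^{1/3}}\le\alpha\Gamma+\delta . \label{shares}
\end{equation}

{\it Step 4: case (a).} Each $s_r$ exceeds $\vartheta$, so the number of giant quanta is bounded. The inequality
\begin{equation}
\sum s_r\le(\max s_r)^{2/3}\sum s_r^{1/3} \label{max}
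\end{equation}
gives $\max s_r\ge\tau/p-O(\delta)$. Also $\sum s_r^{1/3}\ge(\sum s_r)^{1/3}$, so (\ref{good}) forces $Q\ge(\alpha\tau^{1/3}-O(\delta))\Lambda^{1/3}$. Thus $\PP(Y=Y_0)$ is at most twice the probability of this last event. Now (\ref{Q}) and $\delta\to0$ give the remaining bound in (a).

{\it Step 5: case (b).} On (\ref{good}), every giant quantum has $x_i=o(\omega_i)$. By Lemma 4(a), its $j_i/\omega_i$ is within $o(1)$ of one $g^{(b)}$, and we say that it has type $b$. By linear independence, the quanta of type $b$ have $\sum s_r=\tau_b+O(\delta)$, and so $\sum s_r^{1/3}\ge\tau_b^{1/3}-O(\delta^{1/3})$.

Summing over types forces $Q\ge(\alpha\Gamma-O(\delta^{1/3}))\Lambda^{1/3}$. As in step 4, this gives the bound matching (\ref{lower2}).

By (\ref{shares}), each type also has $\sum s_r^{1/3}\le\tau_b^{1/3}+O(\delta^{1/3})$. If $\tau_b>0$, then (\ref{max}) shows that one quantum of type $b$ has $s_r\ge\tau_b-O(\delta^{1/3})$. Every quantum other than these has energy $O(\delta^{1/3})\Lambda$. Let $\delta\to0$.
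\end{proof}

\section{Application}

\subsection{Kerr-AdS black holes in arbitrary dimensions}

Consider a non-extreme Kerr-AdS black hole \cite{GPP} with $p=\lfloor(D-1)/2\rfloor$ rotation parameters $a_b$, horizon radius $r_H$ and AdS radius $\ell$. Put $\Xi_b=1-a_b^2/\ell^2>0$. The Myers-Perry case is $\ell=\infty$. The metric conditions hold with a suitable mirror.

Let $w_b$ be the squared direction cosines, so that $\sum w_b=1$. For even $D$ there is one extra $w_b$, with $a_b=v_b=0$. After the mass is eliminated by the horizon equation, the metric of \cite{GPP} gives
\begin{equation}
|\xi_v|^2=\sum_b\frac{r_H^2+a_b^2}{\Xi_b}\,w_bv_b^2+\frac{1+r_H^2/\ell^2}{r_H^2}\,
\frac{\big(\sum_ba_bv_bw_b/\Xi_b\big)^2}{\sum_bw_b/(r_H^2+a_b^2)} . \label{kerr}
\end{equation}
The square of a linear function divided by a positive linear function is convex. So (\ref{kerr}) is convex on the simplex of the $w_b$, and its maximum is attained at a vertex. The value at $w_b=1$ is $R_b^2v_b^2$, with $R_b$ as below. Hence the allowed angular velocities form a box:
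\begin{equation}
\K=\{v:\ R_b|v_b|\le1\ \mbox{for all}\ b\},\qquad R_b=\frac{r_H^2+a_b^2}{r_H\Xi_b}.
\end{equation}

Suppose that $|a_1|,\dots,|a_p|$ are distinct, and call the plane $b$ saturated if $R_b|v_b|=1$. On the edge joining $b$ to $b'$, the function (\ref{kerr}) is strictly convex unless $a_bR_bv_b=a_{b'}R_{b'}v_{b'}$. This equality is impossible for two saturated planes. So for $v\in\partial\K$ the maximum is attained only at saturated vertices, and the derivative along every edge leaving such a vertex is negative.

Near the circle $w_b=1$, the other $w_{b'}$ are squares of transverse coordinates. The maxima are therefore non-degenerate. Their vectors are $g^{(b)}=\pm R_b{\bf e}_b$, so every boundary point of $\K$ is regular.

By Theorem 3, each plane has either no excess, or a positive or negative excess $J_b^{\rm ex}=\eps^{1-D}(j-\bar j)_b$. Each non-zero excess is carried by a single quantum. All $3^p$ cases occur, since any $v\in\K$ is the minimizer for $j=\beta^{-1}\nabla_v\Pi(\beta,v)+\sum\tau_bg^{(b)}$. Restoring the surface gravity $\kappa$, the saturated planes have $|\Omega_b-\Omega_{Hb}|\simeq\kappa\eps/R_b$, and in the condensed phase
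\begin{equation}
\ln Z_J=\Psi_\eps-\beta\kappa\,2^{-1/3}z_1\sum_b\Big(\frac{\eps\,|J^{\rm ex}_b|}{R_b}\Big)^{1/3}+o\big(\eps^{-(D-2)/3}\big).
\end{equation}

\subsection{Kerr black holes in four dimensions}

Here $p=1$, and $R_1$ is twice the black hole mass. In units $\kappa=1$, the critical angular momentum is
\begin{equation}
J_c=\eps^{-3}\beta^{-1}\partial_v\Pi(\beta,1/R_1).
\end{equation}
For $|J|\ge J_c$ the leading entropy is $\sigma(\beta,1/R_1)/\eps^2$, independent of $J$. All further angular momentum goes into one quantum.

\section{Relation Between the Exact Law and the Stefan-Boltzmann Law}

The semiclassical approximation replaces the sum over $l$ in (\ref{Pi}) by $\int_0^\infty dz\int dp_z/2\pi$, with $\nu^2=p_z^2+k^2e^{2z}$. The integrals give
\begin{equation}
\Pi_{\rm SB}=\frac{\zeta(D)\Gamma(D/2)}{(D-2)\pi^{D/2}\beta^{D-1}}\int_\Hor\frac{dA}{(1-|\xi_v|^2)^{(D-2)/2}},\qquad \sigma_{\rm SB}=D\,\Pi_{\rm SB}.
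\end{equation}
At $v=0$ and $\beta=2\pi$ this is Eq.~(\ref{KK}).

If $v\in\partial\K$, then $1-|\xi_v|^2$ vanishes at least quadratically at some point of $\Hor$. So $\Pi_{\rm SB}$ is infinite, which is the divergence found in \cite{LK}. The approximate gas can then absorb any angular momentum, and it has no condensed phase. The exact gas differs because the wall raises the frequency of the fastest modes by $\alpha\omega^{1/3}$, as Lemma 4 shows.

The two laws differ even at $v=0$. Let $s(\nu)$ be the entropy of one oscillator. Then
\[
-\frac{ds}{d(\nu^2)}=\frac{\beta^2}{8\sinh^2(\beta\nu/2)} .
\]
By the product formula for $\sinh$, this is completely monotone in $\nu^2$. So $s$ is a positive superposition of the functions $e^{-\theta\nu^2}$, $\theta>0$. The Feynman-Kac formula and Jensen's inequality give the Golden-Thompson-Symanzik bound \cite{Simon}
\[
\sum_le^{-\theta\nu_l(k)^2}<\int_0^\infty dz\int\frac{dp_z}{2\pi}\,e^{-\theta(p_z^2+k^2e^{2z})}.
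\]
It is strict because paths that hit the wall are discarded. Hence $\sigma(\beta,0)<\sigma_{\rm SB}(\beta,0)$. The co-rotating entropy is proportional to $A_H/\eps^{D-2}$, but the coefficient in (\ref{KK}) is only a strict upper bound.

\section{Summary and Discussions}

We have obtained the exact leading brick wall entropy in the grand canonical, canonical and microcanonical ensembles, for any dimension and any number of rotation parameters. Neither field equations nor separability were used. The thermal gas can hold only a bounded amount of angular momentum in units of $\eps^{1-D}$. The rest is carried by a few quanta, because the cost of a quantum grows as a cube root and is therefore concave.

The results have three limitations.
\begin{itemize}
\item[$\Diamond$ 1] The field is a free test field. If $\eps$ is identified with the Planck length, an angular momentum of order $\eps^{1-D}$ exceeds that of the black hole. The condensed phase then lies outside the regime where back-reaction can be ignored.
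\item[$\Diamond$ 2] The outer mirror must lie inside the velocity-of-light surface of $\eta$. Modes of negative energy at infinity are included, but super-radiant instability without a mirror is not treated.
\item[$\Diamond$ 3] At non-regular points, which can occur for equal rotation parameters, Theorems 1 and 2 still hold. For the condensate we have proved only Theorem 3(a) there.
\end{itemize}

\appendix
\bigskip\noindent{\Large\bf Appendix}

\section{Derivation of the Counting Rule (Lemma 1)}

(a) On the wall, $N=\eps+O(\eps^2)$ and $|X|=\eps|\xi_v|_\gamma+O(\eps^2(1+|v|))$. So $\Delta\ge0$ on the wall implies $v\in(1+C\eps)\K$, and is implied by $v\in(1-C\eps)\K$. For bounded $v$ and $\rho\ge\eps$, the function $|X|$ is Lipschitz in $\rho$ with derivative $O(\rho)$. Hence $\partial_\rho\Delta=1+O(\rho)$. We shrink $\rho_0$ so that $C\rho_0\le1/2$, and integrate from the wall. Outside the collar we use Metric Condition 3.

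(b) For $v\in\K_\eps$ and $u\ne0$, we have $q^v_0[u]\ge\int\Delta|\nabla u|^2>0$. In the sector $m$,
\[
\frac{q^0_\omega[u]}{\omega}=\frac{q^0_0[u]}{\omega}+2\int\frac{B\cdot m}{N}|u|^2-\omega\int\frac{|u|^2}{N}.
\]
The eigenvalues of this form relative to $\int|u|^2/N$ decrease continuously and strictly from $+\infty$ to $-\infty$ as $\omega$ runs over $(0,\infty)$. Each vanishes exactly once. So the index of $q^0_\omega$ counts the modes with $\omega_i<\omega$. This is the standard minimax argument for overdamped pencils \cite{Duffin}.

In the same sector, $q^v_x=q^0_{x+\eps v\cdot m}$. The concave function $\omega\mapsto q^0_\omega[u]$ is positive at $0$ and at $\eps v\cdot m$, and hence between them. Thus $x_i>0$. The counting rule follows directly when $x+\eps v\cdot m>0$. Otherwise both the count and the index are zero.

(c) If $|X|>N$ somewhere, a wave packet oscillating rapidly along $X$ makes $q^v_0$ negative. It is then negative somewhere in a sector $m$, and by complex conjugation also in $-m$. Choose the sign so that $v\cdot m\ge0$. Since $q^0_0>0$, we have $v\cdot m>0$. The positive index of $q^0_{\eps v\cdot m}$ gives a mode with $\omega_i<\eps v\cdot m$.

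\section{Derivation of the Uniform Bounds (Lemma 2)}

Cut $\Sigma_\eps$ at $\rho=\rho_0$ and impose no condition on the cut. This can only increase the index. Outside the collar, $q^v_x\ge c\|\nabla u\|_2^2-Cx^2\|u\|_2^2$, with a Dirichlet condition on the mirror. This part has total index at most $Cx^{n+1}$, and it contributes only to sectors with $|m|\le Cx$.

In the collar, write $\nabla_\parallel$ for the gradient along the level sets of $\rho$. We have $|Xu|\le|X||\nabla_\parallel u|$ and $|X\cdot m|\le C\rho|m|$. By Lemma 1(a), the collar part of $q^v_x$ in the sector $m$ is at least
\[
c\int\Big\{\rho|\partial_\rho u|^2+(\rho-\eps)|\nabla_\parallel u|_\gamma^2-C\Big(x|m|+\frac{x^2}{\rho}\Big)|u|^2\Big\}d\rho\,dA .
\]
Expand in joint eigenfunctions of the Laplacian of $\Hor$ and of the $-i\xi_a$. Their eigenvalues $(\lambda^2,m)$ satisfy $|m|\le C\lambda$. With $k=\eps\lambda$ and $\rho=\eps e^z$, it suffices to study
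\[
\int\Big\{|F'|^2+\big[e^z(e^z-1)k^2-Cxke^z-Cx^2\big]|F|^2\Big\}dz,\qquad F(0)=0 .
\]
The potential is non-negative for $z\ge L=\ln(1+C'x/k)$, with $C'$ large enough. For $z\le L$ it is at least $-U_0$, where $U_0=C''x(k+x)$. The index is therefore at most the number of $l\ge1$ with $(l-\frac12)\pi<L\sqrt{U_0}$. This number is at most
\[
\begin{cases}
Cx\ln(2x/k), & 0<k\le x,\\
Cx^{3/2}k^{-1/2}, & x<k\le Cx^3,\\
0, & k>\max(x,Cx^3).
\end{cases}
\]
For $k=0$ the length of the interval gives the bound $Cx\ln(1/\eps)$.

So only sectors with $\eps|m|\le C(x+x^3)$ contribute, which proves the first bound in (\ref{bounds}). The number of eigenvalues with $0<\eps\lambda\le k$ is at most $C\Lambda k^n$. Summing the estimates above gives $C\Lambda(x+x^{n+1}+x^{3n})$, which proves the second.

\section{Derivation of the Joint Mode Density (Lemma 3)}

We use the joint Weyl law on the closed manifold $\Hor$:
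\begin{equation}
\frac1\Lambda\sum_{(\lambda,m)}G(\eps\lambda,\eps m)\to\int_{T^*\Hor}\frac{dy\,dk}{(2\pi)^n}\,G(|k|,k(\xi)). \label{weyl}
\end{equation}
When $G$ is a smooth compactly supported function of $|k|^2$ times a polynomial in $k(\xi)$, this is the leading term of the semiclassical trace formula \cite[Chs.~14, 15]{Zworski}. By approximation it extends to bounded $G$ of compact support whose discontinuities have measure zero on the right side.

Fix $\omega>0$ and a continuous $\chi\ge0$ of compact support. It is enough to find the limit of $\Lambda^{-1}\sum_{\omega_i<\omega}\chi(j_i)$. By Lemma 1(b), this is a weighted sum of the indices of $q^0_\omega$.

Cut the region at a small fixed $\rho=L$. A Dirichlet condition on the cut gives a lower bound for the index, and no condition gives an upper bound. The part $\rho>L$ has finite total index independent of $\eps$, so it drops out in the limit.

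For $\rho<L$, the frame-dragging terms are bounded by
\[
C\big(\rho\,\omega|u||\nabla_\parallel u|+\rho^3|\nabla_\parallel u|^2\big)\le CL\big(\omega^2|u|^2/\rho+\rho|\nabla_\parallel u|^2\big).
\]
By Metric Condition 2, $q^0_\omega$ therefore lies between positive multiples of the two forms
\[
\int\big\{\rho|\partial_\rho u|^2+\rho|\nabla_\parallel u|_\gamma^2-\omega_\pm^2|u|^2/\rho\big\}d\rho\,dA,\qquad \omega_\pm=\omega+O(L).
\]
These separate into the operators $-\partial_z^2+k^2e^{2z}-\omega_\pm^2$ on $0<z<\ln(L/\eps)$, with $k=\eps\lambda$.

For small $k>0$ each operator has index $O(\ln(1/k))$, and for $k=0$ the index is $O(\ln(1/\eps))$. So the terms with $k<k_0$ contribute $O(k_0^n\ln(1/k_0))+o(1)$ after division by $\Lambda$. The terms with $k\ge\omega_\pm$ do not contribute. In the remaining compact range of $k$, the potential is confining. The eigenvalues of $-\partial_z^2+k^2e^{2z}$ then converge uniformly to $\nu_l(k)^2$ as $\eps\to0$, for either condition at the cut.

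Now apply (\ref{weyl}), and let $k_0\to0$ and then $L\to0$. The two bounds have the same limit, because the sets $\nu_l(|k|)=\omega$ have measure zero.

\section{Derivation of the Whispering Gallery Estimates (Lemma 4)}

(a) Drop the label $i$. By passing to subsequences we may assume $x=o(\omega)$, since otherwise the inequality is immediate. Then $v_\eps\cdot j=\omega-x$, and so $c\omega\le\eps|m|\le C\omega$.

At almost every point there is a shortest covector $k$ with $k(\xi_a)=m_a$. It satisfies $|k|\ge c|m|$ and $k(X)=X\cdot m$. The mode has $|\nabla u|\ge|k||u|$, and $|\nabla_\parallel u|\ge|k||u|$ in the collar. Therefore
\begin{equation}
0=q^{v_\eps}_x[u]\ge\int_{\rm collar}Nf^{-2}|\partial_\rho u|^2+\int U|u|^2,\qquad U=N|k|^2-\frac{(x+k(X))^2}{N}. \label{U}
\end{equation}
Where $U\le0$ we have $\Delta|k|\le x$, and so $\Delta=o(\eps)$. By Lemma 1(a), $U>0$ outside the layer $\rho=\eps(1+z)$, $0\le z\le\delta$, for any fixed $\delta>0$.

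Inside the layer, $k(X)=\omega-x-B\cdot m=(1+o(1))\omega$. We use $|k|\ge k(X)/|X|$ and $N^2/|X|^2\ge1+2\Delta/N$. With Lemma 1(a) they give
\[
NU\ge2(1-C\delta)\,\omega^2z-2(1+o(1))\,x\omega .
\]
By (\ref{U}), on some radial segment there is $F\ne0$ with $F(0)=0$ and
\[
\int_0^\delta\big(|F'|^2+2\omega^2z|F|^2\big)dz\le2(1+C\delta)\,x\omega\int_0^\delta|F|^2dz .
\]
Rescale $z$ by $(2\omega^2)^{1/3}$. The length of the interval tends to infinity, so the left side is at least $(z_1-o(1))(2\omega^2)^{2/3}\int|F|^2$. Hence $x\ge(1-C\delta)\alpha\omega^{1/3}$, and $\delta$ is arbitrary.

For the second assertion, (\ref{U}) shows that $U\le0$ at some point. There $\rho/\eps\to1$ and $k(X)\le N|k|\le x+k(X)$. So the covector $\eps k/\omega$ has length tending to $1$. Its pairing with $X/\eps=\xi_v+o(1)$ also tends to $1$, while $|\xi_v|\le1$. Every limit point therefore has $|\xi_v|=1$ and $\eps k/\omega\to\gamma(\xi_v,\cdot)$. Evaluating on $\xi_a$ gives the claim.

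(b) Take coordinates $y$ on $\Hor$ centred at the contact point. Let $\phi$ be the linear function of $y$ with $d\phi=h(X,\cdot)/N$ at that point. With $\lambda=T/\eps$ and $\rho=\eps(1+z)$, put
\[
u=w\,e^{i\lambda\phi},\qquad w=F(T^{2/3}z)\,\chi(\lambda^{1/2}y).
\]
Here $\chi$ is a real bump function. The real function $F\in C_c^\infty(0,\infty)$ is chosen with
\[
\int(F'^2+2sF^2)\,ds\le(2\alpha+\delta)\int F^2ds .
\]
This is possible because the lowest Dirichlet eigenvalue of $-\partial_s^2+2s$ is $2^{2/3}z_1=2\alpha$. Below, $o(1)$ refers to $\eps\to0$ and $T\to\infty$.

On the wall, the function $N|d\phi|-X\phi$ is non-negative, vanishes at $y=0$, and has second derivatives $O(\eps)$. Its $\rho$-derivative on the support of $u$ is $1+o(1)$. So on that support it equals $\eps z(1+o(1))+O(\eps/\lambda)$. For $x=(\alpha+\delta)T^{1/3}$ we obtain
\[
N\lambda^2|d\phi|^2-\frac{(x+\lambda X\phi)^2}{N}=\frac{2T}{\eps}\big(Tz-x+o(T^{1/3})\big).
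\]
The radial derivative of $w$ contributes $(1+o(1))\eps^{-1}T^{4/3}F'^2\chi^2$. The transverse derivatives and the mass contribute $O(T)\|u\|_2^2$ to the integral. Adding these terms,
\[
q^v_x[u]\le-\tfrac12\delta\lambda T^{1/3}\|u\|_2^2 .
\]

We also have $\sum_a\|(-i\xi_a-\lambda g_a)u\|_2^2\le C\lambda\|u\|_2^2$. Both forms are diagonal in the sectors. So some component $u_m$ satisfies
\[
q^v_x[u_m]+c\,\delta T^{1/3}|m-\lambda g|^2\|u_m\|_2^2<0 .
\]
By Lemma 1(b), this sector contains a mode with $x_i<x$. Since $q^v_0\ge0$, we have $q^v_x[u_m]\ge-C(x|m|+x^2/\eps)\|u_m\|_2^2$. Thus $|m-\lambda g|^2\le C_\delta(|m|+\lambda)$, and so $|m-\lambda g|\le C_\delta\lambda^{1/2}$. Multiplying by $\eps$ completes the proof.

\section{Derivation of the Local Probability Bound (Lemma 5)}

The characteristic function of $Y$ is
\[
\Phi(\theta)=\prod_i\frac{1-e^{-\beta x_i}}{1-e^{-\beta x_i+i\theta\cdot j_i}} .
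\]
Its logarithm has derivatives of order $r=2,3$ bounded by
\[
C\sum_i\frac{|j_i|^re^{-\beta x_i}}{(1-e^{-\beta x_i})^r}\le C\Lambda ,
\]
where we used (\ref{bounds}).

An effective torus action on a connected manifold has a free orbit. So $\Hor$ contains an invariant open set of the form $T^p\times$(a ball in $\mathbb R^{n-p}$). For each $m$ with all $|m_a|\le1/\eps$, multiply $e^{im\cdot\varphi}$ by a bump of width $\eps$ in the ball and by a bump supported in $\eps<\rho<2\eps$. This gives at least $c\eps^{p-n}$ functions with disjoint supports and $\|\nabla u\|_2\le C\|u\|_2/\eps$. For a large fixed $x$, the form $q^v_x$ is negative on their span.

By Lemma 1(b), each of these sectors therefore contains at least $c\eps^{p-n}$ modes with $x_i\le C$. Each such mode contributes a factor at most $e^{-c(1-\cos\theta\cdot j_i)}$ to $|\Phi|$, and every other factor is at most $1$. Summing the Dirichlet kernel, we find for $\theta\in[-\pi/\eps,\pi/\eps]^p$
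\[
|\Phi(\theta)|\le\exp\Big(-c\eps^{p-n}\sum_{|m_a|\le1/\eps}(1-\cos\eps\theta\cdot m)\Big)\le e^{-c\Lambda\min(1,|\theta|^2)} .
\]
In particular, the covariance matrix of $Y$ lies between $c\Lambda$ and $C\Lambda$.

Fourier inversion gives
\[
\PP(Y=Y_1)=\Big(\frac{\eps}{2\pi}\Big)^p\int_{[-\pi/\eps,\pi/\eps]^p}\Phi(\theta)e^{-i\theta\cdot Y_1}d\theta .
\]
The range $|\theta|>1$ contributes at most $e^{-c\Lambda}$. In the rest, rescale $\theta$ by $\Lambda^{-1/2}$. The cubic term of $\ln\Phi$ then tends to zero, and dominated convergence applies. So $\eps^{-p}\Lambda^{p/2}\PP(Y=Y_1)$ differs by $o(1)$ from a uniformly non-degenerate Gaussian density at the point $\Lambda^{-1/2}(Y_1-\EE Y)$. This point lies in the unit ball, where the density is bounded below.

\begin{thebibliography}{99}
\bibitem{thooft} G. 't Hooft, Nucl. Phys. B {\bf 256} (1985) 727.
\bibitem{KK} M. Kenmoku and Y. Kobayashi, {\it Generalized Area Law under Multi-parameter Rotating Black Hole Spacetime}, arXiv preprint (April 2006).
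\bibitem{FF} V. P. Frolov and D. V. Fursaev, gr-qc/9907046.
\bibitem{JY} J. Jing and M.-L. Yan, gr-qc/9904001.
\bibitem{SSS} S. Sarkar, S. Shankaranarayanan and L. Sriramkumar, Phys. Rev. D {\bf 78} (2008) 024003.
\bibitem{LK} M.-H. Lee and J. K. Kim, hep-th/9603055.
\bibitem{KP} C. Krishnan and P. S. Pathak, arXiv:2312.14109.
\bibitem{GKP} V. Gayari, C. Krishnan and P. S. Pathak, arXiv:2603.23108.
\bibitem{SZ} A. Strohmaier and S. Zelditch, arXiv:1808.08425.
\bibitem{SU} L. Susskind and J. Uglum, Phys. Rev. D {\bf 50} (1994) 2700.
\bibitem{BB} V. M. Babi\v c and V. S. Buldyrev, {\it Short-Wavelength Diffraction Theory} (Springer, 1991).
\bibitem{DO} G. Duffy and A. C. Ottewill, hep-th/0211096.
\bibitem{Nagaev} A. V. Nagaev, Theory Probab. Appl. {\bf 14} (1969) 51.
\bibitem{AGL} I. Armend\'ariz, S. Grosskinsky and M. Loulakis, arXiv:0912.1793.
\bibitem{grey} S. Kim et al., arXiv:2305.08922; K. Bajaj et al., arXiv:2412.06904.
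\bibitem{ZL} I. Zane and A. Lucas, arXiv:2610.12635.
\bibitem{FT} V. P. Frolov and K. S. Thorne, Phys. Rev. D {\bf 39} (1989) 2125.
\bibitem{GPP} G. W. Gibbons, H. L\"u, D. N. Page and C. N. Pope, hep-th/0404008; G. W. Gibbons, M. J. Perry and C. N. Pope, hep-th/0408217.
\bibitem{Simon} B. Simon, {\it Functional Integration and Quantum Physics} (Academic Press, 1979).
\bibitem{Duffin} R. J. Duffin, J. Rational Mech. Anal. {\bf 4} (1955) 221.
\bibitem{Zworski} M. Zworski, {\it Semiclassical Analysis} (American Mathematical Society, 2012).
\end{thebibliography}

\end{document}
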